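\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sup}{\mathsf{Sup}\,}
\newcommand{\Inf}{\mathsf{Inf}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\nq}{\mathsf{neq}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Val}{\mathsf{Val}}

\title{Quantitative Quantifier Elimination, Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Piecewise linear quantities are sums of guarded affine expressions under a prefix of supremum and infimum quantifiers. Batz, Katoen, and Orhan showed that these quantifiers can be eliminated. Their bound on the output is doubly exponential for one quantifier and non-elementary in general, and they left matching upper and lower bounds open.

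We determine the optimal output size, up to a constant factor, for every quantifier prefix. Let the prefix have blocks of lengths $k_1,\dots,k_a$, outermost first, and put $K=\prod_j(k_j+1)$ and $L=K/(k_a+1)$. For inputs with $n$ guards that partition the valuations and have at most $m$ inequalities each, the worst case is $\Theta(n^Lm^{K-1})$ summands and $\Theta(n^{2L}m^{2K-1})$ inequality occurrences. The lower bounds hold for all quantifier-free equivalents, including those with overlapping guards. For inputs with overlapping guards, we determine the optimal number of distinct inequalities. We also obtain tight bounds for quantitative Craig interpolants and the exact exponent $K$ for classical quantifier elimination in linear rational arithmetic.
\end{abstract}

\section{Introduction}

\emph{Quantifier elimination} for linear rational arithmetic (LRA) is a basic subroutine of program verifiers. Its cost is known in broad terms: it is doubly exponential, and the number of quantifier alternations is responsible for this growth \cite{Wei88,LW93}.

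\emph{Quantitative quantifier elimination}, as developed by Batz, Katoen, and Orhan \cite{BKO}, treats number-valued assertions. A \emph{piecewise linear quantity} is a sum of affine expressions, each switched on by a Boolean guard, and its quantifiers take suprema and infima. Such assertions describe optimal expected outcomes of probabilistic programs with unbounded non-determinism. A quantity is \emph{partitioning} if exactly one guard holds at each valuation. Its \emph{width} is the number of summands, its \emph{depth} is the largest number of inequalities in a guard, and its \emph{size} is the total number of inequality occurrences.

\begin{example}\label{ex:intro}
Let $\varphi=(x<y_1\wedge x\le y_2)$, and let $[\varphi]\in\{0,1\}$ be its truth value. The quantity
\[
 \Sup x\colon\ [\varphi]\cdot x+[\neg\varphi]\cdot 0
\]
is partitioning, has width and depth $2$, and evaluates to $\max\{0,\min\{y_1,y_2\}\}$. A quantifier-free equivalent has to compare the candidate values $0,y_1,y_2$ with one another.\hfill$\triangle$
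\end{example}

For a partitioning input of width $n$ and depth $m$ with one quantifier, the main theorem of \cite{BKO} gives an equivalent of width at most $n2^m(m+2)^{n2^m}$. Iteration makes this bound non-elementary. The doubly exponential lower bound in \cite{BKO} is inherited from LRA and covers only partitioning outputs. Closing the gap is posed there as an open problem.

\paragraph{Our Contribution: Matching Upper and Lower Bounds.}
An elementary bound can be obtained by applying classical elimination to the region below the graph of a quantity. We determine the exact order of growth. Let the quantifier prefix consist of maximal blocks of like quantifiers, of lengths $k_1,\dots,k_a$ from the outside in. Put
\begin{equation}\label{eq:KL}
 K=\prod_{j=1}^{a}(k_j+1),\qquad L=\prod_{j=1}^{a-1}(k_j+1),
\end{equation}
\[
 W=n^Lm^{K-1},\qquad U=2^n(2^n+nm)^{L-1}(nm)^{K-L}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
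Fix a non-empty quantifier prefix and let $n,m$ be sufficiently large. In the worst case over inputs with this prefix, width at most $n$, and depth at most $m$, the smallest quantifier-free equivalents have the following measures.
\begin{center}
\begin{tabular}{lccc}
\toprule
input & width & distinct inequalities & size\\
\midrule
partitioning & $\Theta(W)$ & $\Theta(W^2)$ & $\Theta(mW^2)$\\
arbitrary & $\Theta(U)^\dagger$ & $\Theta(U^2)$ & $\Omega(U^2)$ and $O(nmU^2)$\\
\bottomrule
\end{tabular}
\end{center}
In each row, one algorithm attains all upper bounds with a partitioning output. The lower bound marked $\dagger$ is for partitioning equivalents. All other lower bounds hold for every quantifier-free equivalent. The implied constants depend only on the prefix.
\end{theorem}

The first row settles the problem in the setting of the main theorem of \cite{BKO}. In more detail:
\begin{enumerate}
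\item We give an algorithm with explicit bounds for all prefixes (Theorem~\ref{thm:upper}). For one quantifier and a partitioning input, the output has width at most $2n(m+2)+2$ and depth at most $4n(m+2)^2$.
\item We prove the matching lower bounds (Theorems~\ref{thm:lower} and~\ref{thm:lowergen}). In the first row, two free variables and values in $[0,1]$ suffice.
\item We show that classical elimination from a prenex LRA formula with $m$ inequalities has worst-case output size $\Theta(m^K)$. With $k$ quantifiers, a formula of length polynomial in $k$ can require $2^{2^k}$ inequalities (Corollary~\ref{cor:lra}).
\item We determine the worst-case size of quantitative Craig interpolants, with a lower bound that applies to every choice of interpolant (Theorem~\ref{thm:craig}).
\end{enumerate}

\paragraph{Related Work.}
Our upper bound uses virtual substitution and block-wise elimination, both due to Weispfenning \cite{Wei88} and Loos and Weispfenning \cite{LW93}. Adapting virtual substitution to quantities was proposed in \cite{BKO}. What we add is a separate count of the inequalities that can determine the \emph{value} of a quantity. The product $\prod_j(k_j+1)$ is familiar from the upper bounds of Basu, Pollack, and Roy for real closed fields \cite{BPR96}. We know of no earlier lower bound that attains this exponent for every prefix.

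Doubly exponential lower bounds are due to Weispfenning \cite{Wei88}, Davenport and Heintz \cite{DH88}, and Brown and Davenport \cite{BD07}. They use the formula-sharing technique of Fischer and Rabin \cite{FR74}. From \cite{BD07} we take the idea of iterating a piecewise linear map. That construction spends three quantifiers on each doubling of the number of iterations. Ours spends one, at the price of a formula of polynomial rather than linear length. Saving quantifiers by letting two players bisect in turn also appears in work of Carmosino et al.\ on linear orders \cite{CFI24}.

Chalupa et al.\ \cite{CHSY26} eliminate suprema for runtime monitoring, using polyhedra with an extra coordinate for the value. Ahrens et al.\ \cite{ARSK26} give rules for removing quantitative quantifiers from verification conditions of weighted programs. Sugishita and Carvalho \cite{SC26} show that value functions of multilevel linear programs are piecewise linear with coefficients of polynomial size, and they classify the associated decision problems. Our concern is the size of the smallest quantifier-free description.

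\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} presents the algorithm, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:craig} the application to interpolation. Section~\ref{sec:concl} lists what remains open. Three proofs are deferred to the appendix.

\section{Piecewise Linear Quantities}\label{sec:prelim}

We use the language of \cite{BKO}, with as many variables as needed. A \emph{valuation} $\sigma$ assigns a rational number to each variable. Affine expressions have rational coefficients. A \emph{guard} is a Boolean combination of strict and weak inequalities between affine expressions. Comparisons with $\pm\infty$ are replaced by $0\le0$ (true) or $0<0$ (false).

\begin{definition}[Quantities \cite{BKO}]
A \emph{(piecewise linear) quantity} is an expression
\[
 f\;=\;Q_1x_1\dots Q_kx_k\colon\ \sum_{i=1}^n[\varphi_i]\cdot e_i ,
\]
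where each $Q_j$ is $\mathsf{Sup}$ or $\mathsf{Inf}$, each $\varphi_i$ is a guard, and each \emph{value expression} $e_i$ is affine or $\pm\infty$. A summand is \emph{active} at $\sigma$ if $\sigma\models\varphi_i$. Summands with values $\infty$ and $-\infty$ must never be active together. The sum is called the \emph{matrix} and evaluates to the total of the active value expressions. The quantifiers take suprema and infima over $\QQ$. We write $f(\sigma)\in\mathbb{R}\cup\{\pm\infty\}$ for the result. Quantities are \emph{equivalent} if they have the same value at every valuation.\hfill$\triangle$
\end{definition}

Width, depth, size, and partitioning refer to the matrix, as in the introduction. The number of \emph{distinct} inequalities is a lower bound on the size that remains meaningful if subformulas may be shared. As in \cite{BKO}, these measures ignore the length of coefficients. Remark~\ref{rem:bits} discusses that point.

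Throughout, bound variables are distinct, $k=k_1+\dots+k_a\ge1$, and $m\ge1$. We write $\kappa=k_a$ for the length of the innermost block. The numbers in \eqref{eq:KL} satisfy $K=(\kappa+1)L$ and $k+1\le K\le2^k$.

An \emph{atom} is an inequality $\ell<0$ or $\ell\le0$ with $\ell$ affine. A formula is \emph{positive} if it is built from atoms by $\wedge$ and $\vee$. Pushing negations into the inequalities makes any guard positive without changing the number of occurrences. Open sets and neighbourhoods are taken in the appropriate space $\QQ^d$.

\section{Quantitative Quantifier Elimination}\label{sec:upper}

We proceed in three stages. We encode the value of the input in a fresh variable $t$, eliminate the quantifiers block by block, and convert the result back into a quantity. Candidate values are compared with one another only in the last stage.

\subsection{Stage 1: Passing to Threshold Formulas}

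\begin{definition}[Threshold Formula]
An LRA formula $H$ is a \emph{threshold formula} for $f$ if, for all $\sigma$ and all $q\in\QQ$,
\[
 q<f(\sigma)\quad\Longrightarrow\quad\sigma[t\mapsto q]\models H\quad\Longrightarrow\quad q\le f(\sigma).
\]
\end{definition}

Nothing is required at $q=f(\sigma)$, so it will not matter whether an extremum is attained.

\begin{lemma}\label{lem:threshold}
\begin{enumerate}
\item If $\sum_i[\varphi_i]\cdot e_i$ is partitioning, then $\bigvee_i(\varphi_i\wedge t<e_i)$ and $\neg\bigvee_i(\varphi_i\wedge t\ge e_i)$ are threshold formulas for it.
\item If $H$ is a threshold formula for $f$, then $\exists x\,H$ is one for $\Sup x\colon f$, and $\forall x\,H$ is one for $\Inf x\colon f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both formulas in (1) say that $t$ is less than the active value. For (2), fix all variables other than $x$ and use
\begin{align*}
 t<\sup\nolimits_x f&\ \Rightarrow\ \exists x\,(t<f)\ \Rightarrow\ \exists x\,H\ \Rightarrow\ \exists x\,(t\le f)\ \Rightarrow\ t\le\sup\nolimits_x f,\\
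 t<\inf\nolimits_x f&\ \Rightarrow\ \forall x\,(t<f)\ \Rightarrow\ \forall x\,H\ \Rightarrow\ \forall x\,(t\le f)\ \Rightarrow\ t\le\inf\nolimits_x f.\qedhere
\end{align*}
\end{proof}

\subsection{Stage 2: Eliminating a Block of Quantifiers}

We recall virtual substitution \cite{LW93}. A \emph{test point} for $x$ is one of $e$, $e+\eps$, $e-\eps$, $\infty$, $-\infty$, where $e$ is affine and $x$-free. For a positive formula $\psi$ and a test point $\tau$, the formula $\psi[x/\tau]$ says that $\psi$ holds at $e$, just above $e$, just below $e$, for all large $x$, or for all very negative $x$, respectively.

This substitution replaces each atom by a single atom. An $x$-free atom is unchanged. Any other atom becomes true or false at $\pm\infty$. At $e\pm\eps$, we substitute $e$ and make the inequality strict or weak according to the sign of the coefficient of $x$.

\begin{lemma}\label{lem:block}
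Let $\psi$ be a positive formula with atoms in a finite set $A$, and let $x_1,\dots,x_d$ be variables other than $t$. For $\alpha\in A$ and $\omega\in(A\cup\{\bot\})^d$, one can compute an atom $\alpha^\omega$ free of $x_1,\dots,x_d$ such that
\[
 \exists x_1\dots\exists x_d\;\psi\quad\equiv\quad\bigvee_{\omega}\psi^\omega ,
\]
where $\psi^\omega$ replaces each $\alpha$ by $\alpha^\omega$. The atom $\alpha^\omega$ does not depend on $\psi$ or $A$. It is $t$-free if $\alpha$ and all entries of $\omega$ are $t$-free.
\end{lemma}
\begin{proof}
Apply the test points of \cite{LW93} to each disjunct separately. See Appendix~\ref{app:block}.
\end{proof}

A positive formula has \emph{profile} $(s,p,v)$ if it has at most $s$ atom occurrences, fewer than $p$ distinct atoms, and at most $v$ distinct atoms containing $t$.

\begin{corollary}\label{cor:profile}
Eliminating a block of $d$ existential or $d$ universal quantifiers turns the profile $(s,p,v)$ into
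\[
 \bigl(sp^d,\ p^{d+1},\ (d+1)vp^d\bigr).
\]
\end{corollary}
\begin{proof}
There are at most $p^d$ sequences $\omega$ and fewer than $p^{d+1}$ pairs $(\alpha,\omega)$. If $\alpha^\omega$ contains $t$, then so does one of the $d+1$ entries of the pair. Universal blocks reduce to existential ones, since negation preserves profiles.
\end{proof}

\begin{example}\label{ex:two}
In Example~\ref{ex:intro}, the formula $\exists x\,(\varphi\wedge t<x)$ reduces to $t<y_1\wedge t<y_2$ through the test point $t+\eps$. The other summand contributes $t<0$. After simplification, we obtain the threshold formula $H=(t<y_1\wedge t<y_2)\vee t<0$.\hfill$\triangle$
\end{example}

\subsection{Stage 3: Reading Off the Value}

Let $H$ be a positive threshold formula for $f$. Solve each of its distinct atoms containing $t$ for $t$, and call the resulting bounds $c_1,\dots,c_w$. Define
\begin{multline*}
 \Val(H)\;=\;\bigl[H[t/\infty]\bigr]\cdot\infty+\bigl[\neg H[t/{-\infty}]\bigr]\cdot(-\infty)\\
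 +\sum_{j=1}^w\Bigl[H[t/c_j-\eps]\wedge\neg H[t/c_j+\eps]\wedge\bigwedge_{i<j}(c_i<c_j\vee c_j<c_i)\Bigr]\cdot c_j .
\end{multline*}

\begin{lemma}\label{lem:val}
$\Val(H)$ is partitioning and equivalent to $f$. If $H$ has profile $(s,p,v)$, then $\Val(H)$ has width at most $v+2$, depth at most $4s$, and at most $p+3v^2+2$ distinct inequalities.
\end{lemma}
\begin{proof}
Fix a valuation. By the definition of a threshold formula, $H[t/c-\eps]$ holds iff $f\ge c$, and $H[t/c+\eps]$ holds iff $f>c$. Likewise, $H[t/\infty]$ holds iff $f=\infty$, and $H[t/{-\infty}]$ fails iff $f=-\infty$. If $f$ is finite, then $H$ changes its truth value as $t$ passes $f$. Some atom must change there too, so $f=c_j$ for some $j$. Exactly the summand with the least such $j$ is active.

We have $w\le\min\{s,v\}$, so each guard has at most $2s+2w\le4s$ inequalities. The distinct inequalities are the $t$-free atoms of $H$, at most $2v^2$ substituted atoms, at most $v^2$ comparisons $c_i<c_j$, and the two constants.
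\end{proof}

In Example~\ref{ex:two}, the candidates are $y_1$, $y_2$, and $0$. The guard of $y_1$ simplifies to $(y_1\le y_2\vee y_1\le0)\wedge y_1\ge0$.

\subsection{The Algorithm}

Given $f$ with matrix $\sum_{i=1}^n[\varphi_i]\cdot e_i$, the algorithm performs the following steps.
\begin{enumerate}
\item If $f$ is not given as partitioning, replace its matrix, as in \cite{BKO}, by
\[
 \sum_{J\subseteq\{1,\dots,n\}}\Bigl[\bigwedge_{i\in J}\varphi_i\wedge\bigwedge_{i\notin J}\neg\varphi_i\Bigr]\cdot\sum_{i\in J}e_i .
\]
Omit the sets $J$ that combine opposite infinities. Their guards are unsatisfiable.
\item Let $\bar x$ be the innermost block. For the current matrix, form $\bigvee_i\exists\bar x\,(\varphi_i\wedge t<e_i)$ if this is a $\mathsf{Sup}$ block, and $\neg\bigvee_i\exists\bar x\,(\varphi_i\wedge t\ge e_i)$ otherwise. Apply Lemma~\ref{lem:block} to each $i$ separately.
\item Eliminate the other blocks from the inside out, reading $\mathsf{Sup}$ as $\exists$ and $\mathsf{Inf}$ as $\forall$.
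\item Return $\Val(H)$ for the resulting positive formula $H$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
The algorithm returns a quantifier-free partitioning equivalent of $f$. Let $f$ have width at most $n$ and depth at most $m$.
\begin{enumerate}
\item If $f$ is partitioning and $\widehat W=n^L(m+2)^{K-1}$, then the output has width at most $K\widehat W+2$, depth at most $4(m+2)\widehat W$, and at most $4K^2\widehat W^2$ distinct inequalities.
\item For arbitrary $f$, the bounds in (1) hold with $2^n$ and $nm$ in place of $n$ and $m$. For a fixed prefix, the output has width $O(U)$, depth $O(nmU)$, and $O(U^2)$ distinct inequalities.
\end{enumerate}
The running time is polynomial in the bit length of $f$ and the applicable bounds on width and depth.
\end{theorem}
\begin{proof}
Soundness follows from Lemmas~\ref{lem:threshold}, \ref{lem:block}, and~\ref{lem:val}. Suppose that Step~2 produces the profile $(s,p,v)$. By Corollary~\ref{cor:profile}, an outer block of length $d$ raises $p$ to the power $d+1$, preserves $s/p$, and multiplies $v/p$ by $d+1$. Hence $H$ has profile
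\begin{equation}\label{eq:final}
 \bigl(sp^{L-1},\ p^L,\ Lvp^{L-1}\bigr).
\end{equation}

(1) Each of the $n$ formulas under $\exists\bar x$ has profile $(m+1,m+2,1)$. We can therefore take
\[
 s=p=n(m+2)^{\kappa+1},\qquad v=n(\kappa+1)(m+2)^\kappa .
\]
Then \eqref{eq:final} equals $\bigl((m+2)\widehat W,(m+2)\widehat W,K\widehat W\bigr)$. Apply Lemma~\ref{lem:val}, using $m+2\le\widehat W$ and $K\ge2$.

(2) Step~1 gives width at most $2^n$ and depth at most $nm$, which proves the first claim. All the new guards draw on one set $A_0$ of at most $2nm$ atoms, and each $J$ adds one atom for its value. The pairs $(\alpha,\omega)$ that avoid this last atom give the same $t$-free atoms for all $J$, fewer than $(2nm+1)^{\kappa+1}$ in total. For each $J$ there are at most $(\kappa+1)(2nm+2)^\kappa$ other pairs. Thus we can take
\[
 s=O\bigl(2^n(nm)^{\kappa+1}\bigr),\qquad p=O\bigl((nm)^\kappa(2^n+nm)\bigr),\qquad v=O\bigl(2^n(nm)^\kappa\bigr).
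\]
Since $\kappa L=K-L$, the entries of \eqref{eq:final} are $O(nmU)$, $O\bigl((1+nm/2^n)U\bigr)$, and $O(U)$. The middle one is $O(U^2)$, and Lemma~\ref{lem:val} applies.

For the running time, scale the atoms to integer coefficients of at most $B$ bits. One substitution yields coefficients of at most $2B+1$ bits, so all coefficients have $O(2^kB)$ bits. The factor $2^k$ is at most $(m+2)^K$. All intermediate formulas obey the profile bounds, and no satisfiability test is needed.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first identify features of a function that every representation must reflect. We then construct quantities with as many of these features as Theorem~\ref{thm:upper} permits.

\subsection{Boundaries and Pieces}

Let $g$ be a quantifier-free equivalent of $f$. Setting the variables that are not free in $f$ to $0$ increases none of our measures, so we assume that they do not occur in $g$. A \emph{boundary} of $g$ is the hyperplane $\ell=0$ of a non-constant inequality $\ell<0$ or $\ell\le0$ in one of its guards.

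\begin{lemma}\label{lem:wall}
\begin{enumerate}
\item Let $\Pi$ be a hyperplane with a non-empty relatively open subset such that, near each of its points, $f$ is finite but not affine. Then $\Pi$ is a boundary of $g$.
\item If $g$ is partitioning and $f$ equals an affine function on a non-empty open set, then this function is a value expression of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point on no boundary, the set of active summands of $g$ is constant. Finitely many hyperplanes cannot cover a non-empty open set. If they all differ from $\Pi$, they cannot cover a non-empty relatively open subset of $\Pi$ either.
\end{proof}

\subsection{Partitioning Inputs}

Let $I=[0,1)\cap\QQ$. Write $\bar y=y$ for $y\in I$ and $\bar y=0$ otherwise.

\begin{definition}[Saw]
A \emph{saw with $r$ teeth} is a map $I\to I$ for which $I$ splits into $r$ intervals $[p,p')$ with rational endpoints, each mapped affinely and increasingly onto $I$.\hfill$\triangle$
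\end{definition}

Such a saw has exactly $r$ zeros, and its graph is defined by $4r$ inequalities. A composition of saws is a saw. Its teeth correspond to the choices of one tooth from each factor, and their slopes are the products of the chosen slopes.

Fix saws $S$ and $T$ with $\mu\ge2$ and $\nu\ge1$ teeth, and a rational $\lambda\in(0,1)$. Powers denote iteration. Put
\[
 E=S\circ T\circ S^\kappa,\qquad F=T\circ S^\kappa\circ E^{L-1}.
\]
The saw $F$ has $L$ factors $T$ and $K-1$ factors $S$, so it has
\[
 W_*=\nu^L\mu^{K-1}
\]
teeth. The saw $S\circ F=E^L$ has $\mu W_*$ zeros. Our hard function is
\begin{equation}\label{eq:hard}
 \Phi(y,z)=\max\bigl\{F(\bar y),\ \lambda F(\bar z),\ [S(F(\bar z))=0]\bigr\}.
\end{equation}

\begin{lemma}\label{lem:encode}
There is an absolute constant $C$ such that, for every prefix beginning with $\mathsf{Sup}$, the function $\Phi$ is represented by a partitioning quantity with that prefix, width at most $Ck^5\nu$, and depth at most $Ck\mu$. The same holds for $[S(F(\bar z))=0]$, using only the value expressions $0$ and $1$.
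\end{lemma}
\begin{proof}
A block of $d$ variables cuts a chain of iterations of $E$ into $d+1$ equal parts, and the next block selects a part to check. The selection is stored in the integer part of a variable, so it costs no additional quantifier. See Appendix~\ref{app:encode}.
\end{proof}

\begin{theorem}\label{thm:lower}
For every prefix and all $\nu\ge1$, $\mu\ge2$, there is a partitioning quantity $f$ with that prefix, two free variables, values in $[0,1]$, width at most $Ck^5\nu$, and depth at most $Ck\mu$, such that the following hold.
\begin{enumerate}
\item Every quantifier-free equivalent has at least $W_*^2$ distinct inequalities.
\item Every quantifier-free partitioning equivalent has width at least $W_*$ and size at least $\mu W_*^2$.
\item If $\nu>L$ and $\mu\ge K$, then every quantifier-free equivalent has width at least $W_0$ and size at least $\mu W_*W_0$, where
\[
 W_0=\Bigl\lfloor\frac{\nu-1}{L}\Bigr\rfloor^{L}\Bigl\lfloor\frac{\mu-1}{K-1}\Bigr\rfloor^{K-1}.
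\]
\end{enumerate}
\end{theorem}
\begin{proof}
If the prefix begins with $\mathsf{Sup}$, let $f$ represent $\Phi$. Otherwise, represent $\Phi$ with the dual prefix, exchange $\mathsf{Sup}$ and $\mathsf{Inf}$, and replace each value expression $e$ by $1-e$. This represents $1-\Phi$, to which the arguments below apply in the same way. We treat $\Phi$.

The proofs of (1) and (2) work for all saws $S,T$. The saws are chosen in the proof of (3), and $\lambda$ is chosen after them. Let $F_i(y)=s_i(y-l_i)$, for $1\le i\le W_*$, be the affine pieces of $F$. Here $s_i>0$, and the left endpoints $l_i$ are distinct. Let $g$ be a quantifier-free equivalent.

\emph{Proof of (1).} The line $F_i(y)=\lambda F_j(z)$ crosses the interior of the product of the $i$th and $j$th teeth. Near all but finitely many points of this segment, $\Phi=\max\{F_i(y),\lambda F_j(z)\}$. By Lemma~\ref{lem:wall}, the line is a boundary of $g$.

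Suppose that different pairs $(i,j)$ and $(i',j')$ give the same line. Comparing coefficients yields
\[
 s_i(l_i-l_{i'})=\lambda s_j(l_j-l_{j'}).
\]
If $j=j'$, this forces $i=i'$. Hence $j\ne j'$, and the equation determines $\lambda$. Fewer than $W_*^4$ values of $\lambda$ are excluded in this way, and we choose any other value.

\emph{Proof of (2).} Fix a zero $b$ of $S\circ F$. Let $R_b$ be the set of summands of $g$ whose guard contains an inequality with boundary $z=b$. Each inequality has at most one boundary, so
\begin{equation}\label{eq:Rb}
 \operatorname{width}(g)\ge\max_b|R_b|,\qquad\operatorname{size}(g)\ge\sum_b|R_b|.
\end{equation}
Fix $i$. Choose $y_0$ in the interior of the $i$th tooth such that $F(y_0)>\lambda$ and $(y_0,b)$ lies on no boundary other than $z=b$. For small $\delta>0$, put
\[
 N_0=(y_0-\delta,y_0+\delta)\times\{b\},\qquad N_+=(y_0-\delta,y_0+\delta)\times(b,b+\delta).
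\]
Then $\Phi=1$ on $N_0$, and $\Phi=F_i(y)<1$ on $N_+$. Every guard is constant on $N_0$ and on $N_+$. A summand outside $R_b$ is active on both sets or on neither.

If $g$ is partitioning, the summand active on $N_+$ has value expression $F_i(y)$. It is not active on $N_0$, so it belongs to $R_b$. The $F_i$ are distinct, and thus $|R_b|\ge W_*$. There are $\mu W_*$ zeros $b$, so \eqref{eq:Rb} gives (2).

\emph{Proof of (3).} Now let $g$ be arbitrary. The summands active on $N_0$ or $N_+$ have finite values. Their sum has $y$-coefficient $s_i$ on $N_+$ and $0$ on $N_0$. Subtraction cancels the summands outside $R_b$. Consequently,
\begin{equation}\label{eq:comb}
 \text{every slope $s_i$ is a $\{-1,0,1\}$-combination of the same $|R_b|$ numbers,}
\end{equation}
namely the $y$-coefficients of the value expressions in $R_b$ (taken as $0$ for $\pm\infty$).

We choose the saws so that $W_0$ of the slopes are distinct powers of $M=W_0!+\mu+\nu$. Number the factors of $F$ by $r=1,\dots,K-1+L$. Let $q_r=\lfloor(\mu-1)/(K-1)\rfloor$ if factor $r$ is $S$, and $q_r=\lfloor(\nu-1)/L\rfloor$ if it is $T$. Put $P_r=q_1\cdots q_{r-1}$. For each $r$, give the saw used as factor $r$ teeth of slopes $M^{dP_r}$ for $d=1,\dots,q_r$. This prescribes at most $\mu-1$ teeth of $S$ and at most $\nu-1$ teeth of $T$, each of length at most $1/M$. Divide the remaining length equally among the other teeth.

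The slopes of $F$ now include all powers $M^{\sum_rd_rP_r}$ with $1\le d_r\le q_r$. By uniqueness of mixed-radix expansions, these are $\prod_rq_r=W_0$ distinct powers $M^{\epsilon_1},\dots,M^{\epsilon_{W_0}}$.

Suppose that $|R_b|<W_0$. Then the $W_0$ vectors in $\{-1,0,1\}^{R_b}$ that express these powers in \eqref{eq:comb} are linearly dependent. By Cramer's rule, they satisfy a non-trivial integer relation with coefficients $|c_j|\le W_0!<M$. Hence $\sum_jc_jM^{\epsilon_j}=0$. But then $M$ divides the non-zero coefficient with the least exponent, a contradiction. Thus $|R_b|\ge W_0$ for every $b$, and \eqref{eq:Rb} gives (3).
\end{proof}

For a fixed prefix, take $\nu=\lfloor n/(Ck^5)\rfloor$ and $\mu=\lfloor m/(Ck)\rfloor$. Both $W_*$ and $W_0$ are then $\Omega(W)$. With Theorem~\ref{thm:upper}, this proves the first row of Theorem~\ref{thm:main}. In particular, an equivalent of width $O(W)$ needs depth $\Omega(mW)$, so our depth bound is optimal too.

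\begin{remark}[Coefficients]\label{rem:bits}
Statements (1) and (2) already hold for teeth of equal length and $\lambda=1/W_*$. The lines in (1) are then $W_*y-z=i-j/W_*$ for $0\le i,j<W_*$, which are distinct. For a fixed prefix, all coefficients of $f$ then have $O(\log(\mu\nu))$ bits. Statement (3) uses coefficients of polynomial bit length, so it is a bound in terms of width and depth rather than bit length.\hfill$\triangle$
\end{remark}

\begin{corollary}[Classical Quantifier Elimination]\label{cor:lra}
A prenex LRA formula with $m$ inequalities has a quantifier-free equivalent with fewer than $(m+1)^K$ inequality occurrences. Conversely, for every prefix and every $\mu\ge2$, there is a formula with that prefix, one free variable, $O(k^6\mu)$ inequalities, and integer coefficients of magnitude $O(k\mu)$, whose quantifier-free equivalents all have at least $\mu^K$ distinct inequalities. The same lower bound holds for every quantifier-free quantity representing its truth value.
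\end{corollary}
\begin{proof}
For the upper bound, apply Corollary~\ref{cor:profile} to each block, starting from the profile $(m,m+1,0)$.

For the lower bound, we may assume by negation that the prefix begins with $\exists$. Use the second part of Lemma~\ref{lem:encode} with $\nu=1$ and $S(u)=\mu u\bmod1$. Replace $\mathsf{Sup}$ by $\exists$, $\mathsf{Inf}$ by $\forall$, and the matrix by the disjunction of the guards with value $1$. The bound on coefficients is immediate from the construction in Appendix~\ref{app:encode}. On $I$, the formula holds exactly at the $\mu^K$ points $j/\mu^K$. By Lemma~\ref{lem:wall}, each of them is a boundary of every quantifier-free equivalent.
\end{proof}

For $k$ strictly alternating quantifiers and $\mu=2$, the lower bound is $2^{2^k}$. The upper bound for formulas of length polynomial in $k$ is $2^{O(2^k\log k)}$.

\subsection{Arbitrary Inputs}

Overlapping guards allow $n$ summands to produce $2^n$ different sums. Alternating quantifiers can combine several such sums independently.

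\begin{theorem}\label{thm:lowergen}
Fix a prefix. For all sufficiently large $n,m$, there is a quantity with that prefix, width at most $n$, and depth at most $m$, such that every quantifier-free equivalent has $\Omega(U^2)$ distinct inequalities and every quantifier-free partitioning equivalent has width $\Omega(U)$.
\end{theorem}
\begin{proof}
The quantifiers evaluate the same summands in $2L$ independent ways and compare two sums of $L$ results each. Every combination of affine pieces gives a different boundary. See Appendix~\ref{app:general}.
\end{proof}

With Theorem~\ref{thm:upper}, this completes the proof of Theorem~\ref{thm:main}.

\section{Quantitative Craig Interpolation}\label{sec:craig}

Write $g\models g'$ if $g\le g'$ at every valuation. A \emph{Craig interpolant} of such a pair is a quantity $h$ with $g\models h\models g'$ whose free variables are free in both $g$ and $g'$. Call a variable \emph{local} to $g$ if it is free in $g$ but not in $g'$. The pointwise least, or \emph{strongest}, interpolant is the supremum of $g$ over its local variables \cite[Section~4]{BKO}. One might hope that some other interpolant is always much smaller. In the worst case, none is.

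\begin{theorem}\label{thm:craig}
Fix $k\ge1$. Let $g\models g'$, where $g$ is quantifier-free and partitioning, with width at most $n$, depth at most $m$, and $k$ local variables.
\begin{enumerate}
\item The strongest interpolant has a quantifier-free representation of width $O(nm^k)$ and size $O(n^2m^{2k+1})$, computable in polynomial time.
\item For all large $n,m$, there is such a pair, with $g'$ quantifier-free and of size $O(n+m)$, for which every quantifier-free interpolant has width $\Omega(nm^k)$ and size $\Omega(n^2m^{2k+1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) is Theorem~\ref{thm:upper} for a single block, where $L=1$ and $K=k+1$.

For (2), let $g$ be the matrix of the quantity from Theorem~\ref{thm:lower} for one block of $k$ supremum quantifiers. Its supremum over the local variables is $\Phi$, with $F=T\circ S^k$. Take fresh variables $y_1,\dots,y_{k+1},z_1,\dots,z_{k+1}$. Let $\chi$ state that
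\[
 y_1=S(\bar y),\quad y_2=S(y_1),\quad\dots,\quad y_k=S(y_{k-1}),\quad y_{k+1}=T(y_k),
\]
and likewise for $z$. Let $g'$ equal $\max\{y_{k+1},\lambda z_{k+1},[S(z_{k+1})=0]\}$ where $\chi$ holds, and $1$ elsewhere. This takes $O(1)$ summands of depth $O(n+m)$.

For given $y,z$, exactly one assignment to the fresh variables satisfies $\chi$. Since $\Phi\le1$, the infimum of $g'$ over these variables is $\Phi$. Hence $g\models g'$. Every interpolant $h$ depends only on $y,z$ and therefore satisfies $\Phi\le h\le\Phi$. Now apply Theorem~\ref{thm:lower}(3).
\end{proof}

Negating all values gives the dual statement for weakest interpolants.

\section{Conclusion}\label{sec:concl}

For partitioning inputs and every quantifier prefix, we have determined the worst-case width, size, and number of distinct inequalities of quantifier-free equivalents. Our algorithm has the same input and output specification as that of \cite{BKO}, so it can also be used in their computation of weakest pre-expectations.

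Some questions remain open. For arbitrary inputs, our bounds on size differ by a factor $nm$, and we have determined the optimal width only for partitioning outputs. We also do not know whether the size bound $\Omega(mW^2)$ for non-partitioning outputs holds when the input coefficients have logarithmic length. With that restriction, we have proved $\Omega(W^2)$.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

Consider one variable $x$. Put $\tau_x(\beta)=e$ if the atom $\beta$ is a lower bound $x\ge e$, and $\tau_x(\beta)=e+\eps$ if it is a lower bound $x>e$. For all other atoms, and for $\bot$, put $\tau_x(\beta)=-\infty$. We claim that
\[
 \exists x\,\psi\quad\equiv\quad\bigvee_{\beta\in A\cup\{\bot\}}\psi[x/\tau_x(\beta)].
\]
Each disjunct provides a rational witness. Conversely, suppose that $\psi$ holds at $x=q$. Among the lower bounds in $A$ that hold at $q$, let $\beta$ be a largest one, preferring strict bounds in a tie. If there is none, let $\beta=\bot$. Every atom that holds at $q$ also holds at $\tau_x(\beta)$. For lower bounds this follows from the choice of $\beta$, and for upper bounds from the fact that the test point lies at or below $q$. Since $\psi$ is positive, it holds at $\tau_x(\beta)$.

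For $d$ variables, let $\alpha^{()}=\alpha$ and $\bot^\omega=\bot$. For $\omega$ of length $i-1$, define
\[
 \alpha^{\omega\beta}=\alpha^\omega\bigl[x_i/\tau_{x_i}(\beta^\omega)\bigr].
\]
The formula $\psi^\omega$ is positive, with atoms among the $\alpha^\omega$. The claim therefore gives $\exists x_i\,\psi^\omega\equiv\bigvee_\beta\psi^{\omega\beta}$. Existential quantifiers commute and distribute over disjunctions, so induction on $i$ proves the equivalence. The remaining assertions follow from the recursive definition.\qed

\subsection{Proof of Lemma~\ref{lem:encode}}\label{app:encode}

\paragraph{Splitting a chain.}
Consider the following four functions $h\colon I^2\to[0,1]$:
\[
 \eq(\zeta,w)=[S(T(\zeta))=w],\qquad\nq=1-\eq,\qquad\val(\zeta,w)=T(\zeta),\qquad\lambda\val .
\]
For $r\ge1$, put $h_r(u,w)=h\bigl(S^\kappa(E^{r-1}(u)),w\bigr)$. Then $\eq_r(u,w)=[E^r(u)=w]$ and $\val_L(u,w)=F(u)$. For $d\ge1$ and $\xi_0=u$, we have
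\begin{align}
 h_{(d+1)r}(u,w)
 &=\sup_{\xi\in I^d}\min\bigl\{\eq_r(\xi_0,\xi_1),\dots,\eq_r(\xi_{d-1},\xi_d),\,h_r(\xi_d,w)\bigr\}\label{eq:supsplit}\\
 &=\inf_{\xi\in I^d}\max\bigl\{\nq_r(\xi_0,\xi_1),\dots,\nq_r(\xi_{d-1},\xi_d),\,h_r(\xi_d,w)\bigr\}.\label{eq:infsplit}
\end{align}
Indeed, at the point $\xi_l=E^{lr}(u)$ both inner expressions equal the left-hand side. At every other point, the first is $0$ and the second is $1$.

\paragraph{Decoding the variables.}
Let $x_{j,1},\dots,x_{j,k_j}$ be the variables of block $j$. Put $q_1=2$, and $q_j=k_{j-1}$ for $j\ge2$. Decode the first variable of block $j$ as
\[
 (i_j,\xi_{j,1})=\begin{cases}(\lfloor x_{j,1}\rfloor,\ x_{j,1}-\lfloor x_{j,1}\rfloor)&\text{if }0\le x_{j,1}<q_j+1,\\(0,0)&\text{otherwise.}\end{cases}
\]
For $l\ge2$, let $\xi_{j,l}=\bar x_{j,l}$ if $j<a$, and let $\xi_{a,l}=x_{a,l}$. Quantifying over block $j$ amounts to choosing a \emph{selector} $i_j\in\{0,\dots,q_j\}$ and, independently, a vector $\xi_j$. This vector ranges over $I^{k_j}$ for $j<a$ and over $I\times\QQ^{\kappa-1}$ for $j=a$.

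\paragraph{The matrix.}
The selectors determine \emph{tasks} $\theta_1,\dots,\theta_a$, each a triple $(h,u,w)$. According to $i_1$, the first task is
\[
 (\val,\bar y,0),\qquad(\lambda\val,\bar z,0),\qquad\text{or}\qquad(\eq,\bar z,0).
\]
Let $\theta_j=(h,u,w)$ with $j<a$, and put $\xi_{j,0}=u$ and $i=i_{j+1}$. Let $h'=\eq$ if block $j$ is a $\mathsf{Sup}$ block, and $h'=\nq$ otherwise. Define
\[
 \theta_{j+1}=\begin{cases}(h',\xi_{j,i},\xi_{j,i+1})&\text{if }i<k_j,\\(h,\xi_{j,k_j},w)&\text{if }i=k_j.\end{cases}
\]
Finally, let $\theta_a=(h,u,w)$. The matrix has value $h(\xi_{a,\kappa},w)$ if
\begin{equation}\label{eq:chain}
 \xi_{a,1}=S(u),\quad\xi_{a,2}=S(\xi_{a,1}),\quad\dots,\quad\xi_{a,\kappa}=S(\xi_{a,\kappa-1}).
\end{equation}
Otherwise it has value $0$ if block $a$ is a $\mathsf{Sup}$ block, and $1$ if it is an $\mathsf{Inf}$ block.

\paragraph{Correctness.}
Let $r_j=\prod_{j\le i<a}(k_i+1)$. Fix the blocks before $j$ and the selector $i_j$, and let $\theta_j=(h,u,w)$. We claim that quantifying over $\xi_j$ and all later blocks yields $h_{r_j}(u,w)$.

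For $j=a$, this holds because \eqref{eq:chain} has exactly one solution and $0\le h\le1$. For $j<a$, block $j+1$ is of the opposite kind to block $j$. By induction, its selector forms the minimum in \eqref{eq:supsplit} or the maximum in \eqref{eq:infsplit}, with $d=k_j$ and $r=r_{j+1}$. Quantifying over $\xi_j$ proves the claim.

Since $r_1=L$, the first selector forms the maximum in \eqref{eq:hard}. To represent $[S(F(\bar z))=0]$ alone, let all three initial tasks be $(\eq,\bar z,0)$.

\paragraph{Width and depth.}
The component $u$ of $\theta_a$ is $\xi_{j-1,i_j}$ for the last $j\ge2$ with $i_j>0$. If there is no such $j$, it is inherited from $\theta_1$. This gives $O(k)$ mutually exclusive alternatives, each described by $O(k)$ inequalities. The pair $(h,w)$ is determined in the same way by the last $j\ge2$ with $i_j<k_{j-1}$.

Each decoded number is affine on each of $O(k)$ sets, and each of these sets is described by $O(1)$ inequalities. We apply this to $u$, $w$, and $\xi_{a,1}$. Altogether, the valuations are partitioned into $O(k^5)$ cases, each described by $O(k)$ inequalities, in which $h$ is fixed and $u,w,\xi_{a,1},\dots,\xi_{a,\kappa}$ are affine.

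Within a case, \eqref{eq:chain} takes $O(k\mu)$ inequalities. We use one summand for its failure. When it holds, we distinguish the $\nu$ teeth of $T$ that may contain $\xi_{a,\kappa}$. On each tooth, $\val$ and $\lambda\val$ are affine, while $\eq$ and $\nq$ take two summands with $O(\mu)$ further inequalities. Each case thus contributes at most $2\nu+1$ summands of depth $O(k\mu)$, and the guards partition the valuations.\qed

\subsection{Proof of Theorem~\ref{thm:lowergen}}\label{app:general}

All implied constants depend on the prefix. Negating the value expressions and exchanging $\mathsf{Sup}$ and $\mathsf{Inf}$ negates a quantity, so we may assume that the innermost block is a $\mathsf{Sup}$ block. Let $\nu\ge\kappa$ and $\mu\ge1$ be integers, and let $D=[-1,1)\cap\QQ$.

\paragraph{Decoding the variables.}
Put $q_1=1$, and $q_j=k_{j-1}$ for $j\ge2$. Block $j$ encodes a selector $i_j\in\{0,\dots,q_j\}$ and a vector $\xi_j\in D^{k_j}$ by
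\[
 x_{j,1}=2i_j+\xi_{j,1},\qquad x_{j,l}=\xi_{j,l}\quad(l\ge2).
\]
If block $j<a$ is not of this form, it is read as $i_j=0$ and $\xi_j=0$. If block $a$ is not of this form, the matrix has value $-\infty$. Define $u_1=0$ and, for $j\ge2$,
\[
 u_j=\begin{cases}u_{j-1}-\sum_l\xi_{j-1,l}&\text{if }i_j=0,\\\xi_{j-1,i_j}&\text{otherwise.}\end{cases}
\]
Call $c=(i_1,\dots,i_a)$ a \emph{leaf}. Each of the two \emph{branches} $i_1=0$ and $i_1=1$ has $L$ leaves. In each branch, designate $r$ of them as \emph{value leaves} and the others as \emph{test leaves}. The number $r\in\{1,L\}$ is chosen at the end.

\paragraph{The matrix.}
Abbreviate $u=u_a$, $x=x_{a,1}$, and $\xi_l=\xi_{a,l}$ for $1\le l\le\kappa$. Put $\xi_0=u-\sum_{l=1}^\kappa\xi_l$ and
\[
 \Delta=2^{\nu+1}(2k+1)+k,\qquad P=2\Delta+2,\qquad e_i=P+2^ix\quad(1\le i\le\nu).
\]
We use distinct free variables $o_c$, $b_{c,i}$, and $y_{c,l,i,s}$. At a value leaf $c$, the matrix equals
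\[
 o_c-u+\sum_{l=1}^\kappa\xi_l+\sum_{i=1}^\nu\Bigl[b_{c,i}>0\wedge\bigwedge_{l=1}^\kappa\bigwedge_{s=1}^\mu\xi_l\le y_{c,l,i,s}\Bigr]\cdot e_i .
\]
At a test leaf $c$, it equals
\[
 \bigl(\tfrac12-\nu\bigr)P+\sum_{i=1}^\nu\Bigl[\bigwedge_{l=0}^\kappa\bigwedge_{s=1}^\mu\xi_l\le y_{c,l,i,s}\Bigr]\cdot e_i .
\]
The valuations split into $O(1)$ cases, in each of which either the value is $-\infty$, or $c$ is fixed and $u,\xi_0,\dots,\xi_\kappa$ are affine. We use one summand per case for the part not involving the $e_i$. Each $e_i$ needs only one summand, whose guard is a disjunction over the cases. The resulting quantity $f$ has width $\nu+O(1)$ and depth $O(\mu)$. It is well formed because $+\infty$ does not occur.

\paragraph{The leaves.}
Let $\delta=1/(2L^2)$, and assume that $|y_{c,l,i,s}|<\delta$ throughout. At a value leaf, let $J_c=\{i\mid b_{c,i}>0\}$, and assume that it is non-empty. At a test leaf, let $J_c=\{1,\dots,\nu\}$. Put
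\[
 \eta_{c,l}=\min\{y_{c,l,i,s}\mid i\in J_c,\ 1\le s\le\mu\}.
\]
Let $g_c(u)$ be the supremum of the matrix at $c$ over $(\xi_1,\dots,\xi_\kappa)\in D^\kappa$. Since $|x|\le2k+1$, the terms $2^ix$ and $\xi_1,\dots,\xi_\kappa$ together contribute at most $\Delta$ in absolute value.

At a value leaf, $P>2\Delta$ makes it optimal to activate all $i\in J_c$. This happens exactly when $\xi_l\le\eta_{c,l}$ for all $l$. On that region the matrix increases in each $\xi_l$. Hence $g_c(u)=\rho_c-u$, where
\[
 \rho_c=o_c+|J_c|P+\gamma_c(2i_a+\eta_{c,1})+\sum_{l=1}^\kappa\eta_{c,l},\qquad\gamma_c=\sum_{i\in J_c}2^i .
\]
At a test leaf, put $\rho_c=\sum_{l=0}^\kappa\eta_{c,l}$. If $u\le\rho_c$, then choosing $\xi_l=\eta_{c,l}$ for $l\ge1$ activates all $\nu$ summands, so $g_c(u)\ge P/2-\Delta=1$. If $u>\rho_c$, some summand is inactive for every choice, so $g_c(u)\le-P/2+\Delta=-1$.

\paragraph{The outer blocks.}
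Assume in addition that $|\rho_c|<\delta$ for all $c$, and fix $t$ with $|t|\le1/(2L)$. Say that a function $g$ \emph{switches at} $\theta$ if $g(u)\ge t$ for $u<\theta$ and $g(u)\le t$ for $u>\theta$. A value leaf switches at $\rho_c-t$, and a test leaf switches at $\rho_c$.

An outer block of length $d$, together with the next selector, combines $d+1$ functions $g_0,\dots,g_d$ into
\[
 u\ \mapsto\ \sup_{\xi\in D^d}\min\Bigl\{g_0\bigl(u-\textstyle\sum_l\xi_l\bigr),g_1(\xi_1),\dots,g_d(\xi_d)\Bigr\},
\]
or into the same expression with $\inf$ and $\max$. If each $g_l$ switches at some $\theta_l\in(-1,1)$, then the combination switches at $\sum_l\theta_l$. We check this for $\sup$ and $\min$; the other case is symmetric. If $u<\sum_l\theta_l$, taking each $\xi_l$ slightly below $\theta_l$ puts all $d+1$ arguments below their switching points. If $u>\sum_l\theta_l$, then for every $\xi$ some argument exceeds its switching point.

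Any sum of switching points of at most $L$ leaves has absolute value less than $L\delta+\frac12\le1$, so this argument applies at every block. Branch $\beta\in\{0,1\}$ therefore switches at $r(f_\beta-t)$, where
\[
 f_\beta=\frac1r\sum_{c\text{ in branch }\beta}\rho_c .
\]
We have $|f_\beta|<L\delta=1/(2L)$. Letting $t$ approach $f_\beta$ from both sides shows that the branch has value $f_\beta$ at $u_1=0$. Under our assumptions, $f$ thus equals $\max\{f_0,f_1\}$ or $\min\{f_0,f_1\}$, according to the outermost block.

\paragraph{Counting boundaries.}
A \emph{pattern} specifies the set $J_c$ at each value leaf and, for each $\eta_{c,l}$, a position $(i,s)$ with $i\in J_c$ at which the minimum is attained. Given a pattern, set the variables at these positions to $0$ and all other $y$-variables to $\delta/2$. Set $b_{c,i}=\pm1$ according to $J_c$, and choose $o_c$ so that $\rho_c=0$.

All our assumptions hold near this valuation. There, $f_0$ and $f_1$ are distinct affine functions, and they agree at the valuation itself. By Lemma~\ref{lem:wall}, the hyperplane $f_0=f_1$ is a boundary of every quantifier-free equivalent, and $f_0$ is a value expression of every partitioning one.

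In $r(f_0-f_1)$, each $o_c$ has coefficient $1$ or $-1$ according to its branch, which fixes the scaling of the equation. The $y$-variables that occur are exactly those at the chosen positions. At a value leaf, the variable chosen for $l=1$ has coefficient $\pm(1+\gamma_c)$, which determines $J_c$. Thus the hyperplane determines the whole pattern. Likewise, $f_0$ determines the pattern on branch $0$.

A test leaf has $Y=(\nu\mu)^{\kappa+1}$ patterns. A value leaf has at least $X=2^{\nu-\kappa}(\nu\mu)^\kappa$ patterns: choose the $\kappa$ positions, and then any $J_c$ containing their first coordinates. Take $r=L$ if $X\ge Y$, and $r=1$ otherwise. Each branch then has at least $X\cdot\max\{X,Y\}^{L-1}$ patterns. We can take $\nu=n-O(1)$ and $\mu=\Omega(m)$, so this number is $\Omega(U)$. The two branches are independent, which gives $\Omega(U^2)$ boundaries and $\Omega(U)$ value expressions.\qed

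\end{document}
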